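# Exact tracking in constrained feedback optimization under Slater's condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchin, Cortés, Poveda and Dall'Anese steer a stable linear plant to a regularized, hence biased, solution of a time-varying convex program with input and output constraints. Their stability conditions become void as the regularization vanishes. We prove that their controller works under a gain condition independent of the regularization. Without regularization it tracks the exact optimizer, with no rank condition and no uniqueness of multipliers. If the data drift at rate $\delta$, its worst-case error has order $\delta^{1/4}$, and order $\delta^{1/2}$ in the polyhedral case. We then give a controller that converges globally and exponentially to the exact optimizer, up to an error $O(\sqrt{\delta\log(1/\delta)})$. This error is minimax optimal over plants with a given steady-state map and exponentially fading memory.

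## 1. The problem and previous results

Consider the plant
$$\varepsilon\dot x=Ax+Bu+Ew_t,\qquad y=Cx+Dw_t,\tag{1}$$
where $w_t$ is not measured. Put $G=-CA^{-1}B$, $H=D-CA^{-1}E$ and $\chi_t(u)=-A^{-1}(Bu+Ew_t)$. The goal is to track the solution $u_t^*$ of
$$\min_{u\in U}\ f_t(u):=\phi_t(u)+\psi_t(Gu+Hw_t)\quad\text{s.t.}\quad g_t(u):=K_t(Gu+Hw_t)-e_t\le0 .$$
The tracking error is $\operatorname{err}(t)=|u(t)-u_t^*|+|x(t)-\chi_t(u_t^*)|$. We work in the setting of [1].

**(A)** $A$ is Hurwitz, and $U$ is nonempty, closed and convex. The cost $\phi_t$ is $\mu$-strongly convex with $\ell_u$-Lipschitz gradient, and $\psi_t$ is convex with $\ell_y$-Lipschitz gradient. Also $\|K_t\|\le\bar K$. The gradients, $K_t$ and $e_t$ are locally Lipschitz in $t$, and $w_t$ is locally absolutely continuous.

Write $\Pi_U$ and $\Pi_+$ for the projections onto $U$ and the nonnegative orthant. The controller of [1] is
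$$\begin{aligned}\dot u&=\Pi_U\big(u-\eta[\nabla\phi_t(u)+G^\top\nabla\psi_t(y)+G^\top K_t^\top\lambda]\big)-u,\\ \dot\lambda&=\Pi_+\big(\lambda+\eta[K_ty-e_t-\nu\lambda]\big)-\lambda .\end{aligned}\tag{2}$$
We write the closed loop as $\dot\xi=F_t(\xi)$, with $\xi=(x,u,\lambda)$. The field $F_t$ is globally Lipschitz, uniformly in $t$. For $\nu>0$ it has a unique zero $\xi_t^\nu$, given by the saddle point of the regularized Lagrangian.

**The main theorem of [1]** proves exponential input-to-state stability about $\xi^\nu_t$. It requires both $\eta=O(\nu)$ and $\varepsilon=O(\nu)$, and its rate is $O(\nu^2)$. The point tracked has a bias $O(\sqrt\nu)$. If the data drift at rate $\delta$, the standard estimate $|\dot\xi_t^\nu|=O(\delta/\nu)$ gives a total error $O(\sqrt\nu+\delta/\nu^3)$. At best this is $O(\delta^{1/7})$, and it needs a plant that gets faster as $\delta\to0$.

The best other results I know of are these.

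- **Exact regulation under stronger regularity.** The tracking theorem of [2] needs a matrix inequality certifying exponential stability of the whole primal–dual pair. The result of [3] is local, at a regular optimizer. The sampled-data theory of [4] assumes a Lipschitz solution map. The method of [5] assumes a static plant and linearly independent active constraints.
- **Flows without a plant.** Exponential convergence or tracking is proved under rank conditions in [6, 7, 8], and with regularization in [9]. Rank conditions can be relaxed for time-invariant problems [10].
- **More structure or model knowledge.** Time-scale separation is removed in [11, 12], without hard output constraints. Exact tracking with a model of the disturbance generator is obtained in [13]. State constraints are enforced with a full plant model in [14], where stability is proved for interior optimizers.

None of these gives exact tracking for a dynamic plant under Slater's condition alone. In that generality the multipliers can be non-unique and can jump, and $u_t^*$ need not be Lipschitz in the data.

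## 2. New results

Let $P$ solve $A^\top P+PA=-2I$, fix a positive $\gamma\ge\|PB\|$, and put
$$\Gamma^2=\|G\|^2+\gamma^2\big(\|C\|+\varepsilon\|CA^{-1}\|\big)^2 .$$
Our gain condition is
$$\eta\,(2\ell_u+\ell_y\Gamma^2)\le1,\qquad 4\eta\bar K^2\Gamma^2\le\mu .\tag{3}$$
It does not involve $\nu$, and for every $\varepsilon>0$ it holds for all small $\eta>0$.

**Theorem 1 (regularized flow).** Assume (A) and (3), and let
$$\nu>\omega:=\Gamma^2\min\{2\eta\bar K^2,\ 4\|\dot K\|_\infty^2/\mu\}.$$
Suppose, as in [1], that $\xi^\nu_t$ is locally absolutely continuous. Then every solution satisfies, for $t\ge t_0$,
$$|\xi(t)-\xi_t^\nu|\le\kappa e^{-\rho(t-t_0)}|\xi(t_0)-\xi_{t_0}^\nu|+\frac\kappa\rho\operatorname*{ess\,sup}_{s\ge t_0}|\dot\xi_s^\nu|,$$
where $\kappa$ stays bounded as $\nu\to0$ and
$$\rho=\min\Big\{\frac{\eta\mu}{24},\ \frac{2\eta(\nu-\omega)}{3(1+\eta\nu)},\ \frac1{12\varepsilon\|P\|}\Big\}.$$

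For constant $K$ we have $\omega=0$. One gain then serves all $\nu>0$, and the rate has order $\nu$, which is optimal. For arbitrary $K_t$, a gain of order $\nu$ suffices as in [1], but the restriction on $\varepsilon$ disappears.

For exact tracking we use Slater's condition uniformly in time, together with a drift bound.

**(B)** There are $\sigma,R>0$ and points $\bar u_t\in U$ such that $g_t(\bar u_t)\le-\sigma\mathbf 1$ and $|\bar u_t|,|w_t|,|e_t|,|\nabla\phi_t(0)|,|\nabla\psi_t(0)|\le R$. For some $\delta\in[0,1]$, the signals $w_t,e_t,K_t$ are $\delta$-Lipschitz, and $\nabla\phi_t(z),\nabla\psi_t(z)$ are $\delta(1+|z|)$-Lipschitz in $t$.

For constant data, (B) is just Slater's condition. Unless stated otherwise, constants (including those in $\lesssim$ and $O(\cdot)$) depend only on the plant and on $\eta,\mu,\ell_u,\ell_y,\bar K,\sigma,R$.

**Theorem 2 (exact tracking by the same flow).** Assume (A), (B), (3) and $\nu=0$. There is a constant $\delta_0>0$ such that the following holds whenever $\delta\le\delta_0$, $|\xi(0)|\le R$, $u(0)\in U$ and $\lambda(0)\ge0$.

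(a) The solution is bounded, $u(t)\in U$, and
$$\operatorname{err}(t)\lesssim(1+t)^{-1/2}+\delta^{1/4},\qquad |(K_ty(t)-e_t)_+|\lesssim(1+t)^{-1}+\delta^{1/2}.$$

(b) If $U$ is polyhedral and $K$ is constant, then $\operatorname{err}(t)\lesssim(1+t)^{-1}+\delta^{1/2}$. The constant also depends on $U$ and $K$.

(c) If moreover $\delta=0$, then $\operatorname{err}(t)\to0$ exponentially, with constants depending on the instance and on $R$.

Since $R$ is arbitrary and (3) does not involve it, convergence is global when $\delta=0$.

**Theorem 3 (sharpness).** Fix $\varepsilon>0$ and $\eta\in(0,1]$. Over instances with fixed constants in (A) and (B), no exponent in Theorem 2(a),(b) can be improved. This remains true for any choice of $\nu\ge0$, even one depending on $\delta$.

A different controller does better, and on a larger class of plants. We only ask that
$$|y(t)-Gu(t)-Hw_t|\le M_0e^{-\alpha t}+M\delta+M\sup_{0\le s\le t}e^{-\alpha(t-s)}|u(s)-u(t)|.\tag{FM}$$
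Every plant (1) satisfies this fading-memory condition, and only $M_0$ depends on the initial state (Section 7).

Let $\Lambda$ bound $|u_t^*|$ and the norms of all multipliers; Lemma 6 provides such a bound. Put $U_\Lambda=\{u\in U:|u|\le\Lambda\}$ and
$$\Sigma_t(d)=\operatorname*{arg\,min}_{u\in U_\Lambda}\ \phi_t(u)+\psi_t(Gu+d)+\Lambda\,|(K_t(Gu+d)-e_t)_+| .$$
With $\Theta=2\Lambda(\ell_y\|G\|+\bar K)/\mu$, choose a period $\tau$ such that
$$\big(1+\Theta(1+2M\Lambda)\big)e^{-\alpha\tau/2}\le64^{-2}.\tag{4}$$

**Triggered controller.** Start from $u(0)=u_0\in U_\Lambda$ and call the index $0$ an update. Apply $u(t)=u_k$ on $(k\tau,(k+1)\tau]$. At each $k\ge1$, let $n(k)\ge1$ be the number of periods since the last update, and compute
$$v_k=\Sigma_{k\tau}\big(y(k\tau)-Gu_{k-1}\big).$$
If $|v_k-u_{k-1}|\ge2^{-n(k)}$, update by setting $u_k=v_k$. Otherwise keep $u_k=u_{k-1}$.

The only plant matrix this controller uses is $G$. It knows neither $\delta$ nor $M_0$.

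**Theorem 4 (exponential and minimax-optimal tracking).** Assume (A) and (B).

(a) Under (FM), the triggered controller keeps $u(t)\in U$ and achieves
$$|u(t)-u_t^*|\le c_0\,2^{-t/(3\tau)}+c\sqrt{\delta\log(2/\delta)},$$
where the last term is $0$ if $\delta=0$. The constants may depend on $M,\alpha,\Lambda,\tau$, and only $c_0$ depends on $M_0$. For the plant (1), a bound of the same form holds for $\operatorname{err}(t)$, from every initial state.

(b) Fix $M,\alpha>0$. Let $\delta$ be small and $t_0$ arbitrary. Take any deterministic causal controller that knows all problem data except $w$. On some instance with fixed constants in (A) and (B), and some plant obeying (FM) with $M_0=0$,
$$\sup_{t\ge t_0}|u(t)-u_t^*|\ge\tfrac1{16}\sqrt{\delta\log(1/\delta)/\alpha}.$$

(c) For small $\delta$ and any $t_0$, there is such an instance with a fixed plant (1) on which every input, even one chosen with knowledge of $w$, has $\sup_{t\ge t_0}\operatorname{err}(t)\ge\sqrt{2\delta}/6$.

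**Borrowed ideas.** Primal–dual cross terms in a quadratic metric appear in [6, 15]. The variable $h$ below is a forwarding coordinate in the sense of [16]. Decaying trigger thresholds appear in [17]; ours is reset at each update. Exact penalties and Slater bounds on multipliers are classical.

## 3. A dissipation inequality, and proof of Theorem 1

For $\zeta=(p,a,l)$ define $W(p)=\varepsilon p^\top Pp/\gamma^2$, $h=Ga-\varepsilon CA^{-1}p$, and
$$V^0(\zeta)=\tfrac12|a|^2+\tfrac{1+\eta\nu}2|l|^2+\tfrac{\eta\mu}4W(p)+\tfrac12W\Big(\frac{Ap+Ba}\varepsilon\Big),\qquad V_t=V^0+\eta\langle l,K_th\rangle .$$
The quadratic form $V^0$ is positive definite.

Given two states $\xi,\xi'$, put
$$\zeta=\xi-\xi',\qquad\dot\zeta=(\dot p,\dot a,\dot l)=F_t(\xi)-F_t(\xi').$$
A dot on a function of $\zeta$ denotes its derivative in the direction $\dot\zeta$, with $t$ frozen. Let $S=|a|^2+|p|^2/\gamma^2$ and $S'=|\dot a|^2+|\dot p|^2/\gamma^2$.

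**Lemma 5.** Under (A) and (3), for every $\nu\ge0$, we have $\frac12V^0\le V_t\le\frac32V^0$ and
$$\dot V_t\le-\tfrac{\eta\mu}8S-\tfrac14S'-\tfrac12|\dot l|^2-\eta\nu|l|^2.\tag{5}$$

*Proof.* Since $P=2\int_0^\infty e^{A^\top s}e^{As}ds$,
$$|CA^{-1}p|^2=-2\int_0^\infty\langle CA^{-1}e^{As}p,Ce^{As}p\rangle ds\le\|C\|\,\|CA^{-1}\|\,p^\top Pp .$$
Hence $\varepsilon^2|CA^{-1}p|^2\le\frac14\Gamma^2W(p)$, and so $|h|^2\le\Gamma^2(2|a|^2+\frac12W(p))$. Condition (3) implies $\eta\mu\le\frac12$ and
$$\eta|\langle l,K_th\rangle|\le\tfrac14|l|^2+\eta^2\bar K^2|h|^2\le\tfrac14|l|^2+\tfrac14|a|^2+\tfrac{\eta\mu}8W(p)\le\tfrac12V^0 .$$
This proves the first claim.

From $\varepsilon\dot p=Ap+Ba$ we obtain the key identity
$$G(a+\dot a)=Cp+\dot h .$$
By Cauchy–Schwarz, $|h|$, $|Cp|$ and $|h+Cp|$ are at most $\Gamma\sqrt S$, and $|\dot h|\le\Gamma\sqrt{S'}$.

Let $d_\phi=\nabla\phi_t(u)-\nabla\phi_t(u')$ and $d_\psi=\nabla\psi_t(y)-\nabla\psi_t(y')$. Projections are firmly nonexpansive, so
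$$\langle a+\dot a,\ \dot a+\eta(d_\phi+G^\top d_\psi+G^\top K_t^\top l)\rangle\le0,\qquad\langle l+\dot l,\ \dot l-\eta K_tCp+\eta\nu l\rangle\le0 .$$
Add these and use the identity:
$$\begin{aligned}\langle a,\dot a\rangle+(1+\eta\nu)\langle l,\dot l\rangle\le{}&-|\dot a|^2-|\dot l|^2-\eta\nu|l|^2-\eta\langle a+\dot a,d_\phi\rangle-\eta\langle Cp+\dot h,d_\psi\rangle\\&-\eta\langle l,K_t\dot h\rangle+\eta\langle\dot l,K_tCp\rangle .\end{aligned}$$

Strong convexity and cocoercivity of gradients give $\langle a,d_\phi\rangle\ge\frac\mu2|a|^2+\frac1{2\ell_u}|d_\phi|^2$ and $\langle Cp,d_\psi\rangle\ge|d_\psi|^2/\ell_y$. Therefore
$$-\langle a+\dot a,d_\phi\rangle\le-\tfrac\mu2|a|^2+\tfrac{\ell_u}2|\dot a|^2,\qquad-\langle Cp+\dot h,d_\psi\rangle\le\tfrac{\ell_y}4|\dot h|^2 .$$
By the Lyapunov equation, the derivative of $W(p)$ is at most $|a|^2-|p|^2/\gamma^2$. Likewise, that of $W((Ap+Ba)/\varepsilon)$ is at most $|\dot a|^2-|\dot p|^2/\gamma^2$. Summing and using the first half of (3),
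$$\dot V^0\le-\tfrac{\eta\mu}4S-\tfrac14S'-|\dot l|^2-\eta\nu|l|^2-\eta\langle l,K_t\dot h\rangle+\eta\langle\dot l,K_tCp\rangle .\tag{6}$$

The derivative of the cross term in $V_t$ cancels $-\eta\langle l,K_t\dot h\rangle$. By the second half of (3), the remaining coupling satisfies
$$\eta\langle\dot l,K_t(h+Cp)\rangle\le\tfrac12|\dot l|^2+\tfrac12\eta^2\bar K^2\Gamma^2S\le\tfrac12|\dot l|^2+\tfrac{\eta\mu}8S .$$
This gives (5). ∎

**Proof of Theorem 1.** If the second entry attains the minimum defining $\omega$, take $V=V_t$. Its explicit time derivative is
$$\eta\langle l,\dot K_th\rangle\le\tfrac{\eta\mu}{16}S+\eta\omega|l|^2.$$
Otherwise take $V=V^0$. In (6), bound the last term by $\frac12|\dot l|^2+\frac{\eta\mu}8S$ and the preceding one by $\frac18S'+\eta\omega|l|^2$.

In both cases
$$\dot V+\partial_tV\le-\tfrac{\eta\mu}{16}S-\tfrac18S'-\eta(\nu-\omega)|l|^2\le-2\rho V,$$
because $V\le\frac32V^0$ and $W(p)\le\varepsilon\|P\||p|^2/\gamma^2$. Take $\xi'=\xi_t^\nu$. Along the solution, almost everywhere,
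$$\tfrac d{dt}V(\xi-\xi_t^\nu)\le-2\rho V+2\sqrt V\sqrt{V(\dot\xi_t^\nu)} .$$
Integrating the resulting inequality for $\sqrt V$ proves the theorem, with $\kappa^2$ equal to three times the condition number of $V^0$. ∎

**Optimality in $\nu$.** Take $\varepsilon\dot x=-x+u+w$, $y=x-w$, $U=[0,\infty)$, $\phi=\frac12(u+1)^2$, $\psi=0$, and the constraint $y\ge0$. The regularized saddle point is $(0,0)$ for every $w$.

For $w=0$ and $\eta\nu\le1$, one solution is $x=u=0$, $\lambda=e^{-\eta\nu t}$. For $w=\delta t$ with $\varepsilon\delta\le\nu$, one solution is $u=0$, $y=-\varepsilon\delta$, $\lambda=\varepsilon\delta/\nu$. So neither the order $\nu$ of the rate nor the order $1/\nu$ of the gain can be improved. In particular, the $\nu$-independent coefficient of $\sup|\dot w|$ printed in [1] is too small.

## 4. What a small residual implies

In Sections 4 and 5, $\nu=0$. By Slater's condition, multipliers exist. The zeros of $F_t$ are exactly the points $(\chi_t(u_t^*),u_t^*,\lambda_t^*)$ with $\lambda_t^*$ a multiplier.

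We use two published facts.

- **Yen [18].** For a fixed matrix $Z$, the projection of a point onto $\{z:Zz\le b\}$ is Lipschitz in $b$, over those $b$ for which the set is nonempty. The constant depends only on $Z$.
- **Hoffman [19].** The distance from a point to the solution set of a consistent finite linear system is at most a constant times the point's violation of that system.

**Lemma 6.** Assume (A) and (B). For a state $\xi$ put $r=|F_t(\xi)|$, and let $\operatorname{err}$ be its error at time $t$.

(i) There is a constant $r_0>0$ such that $r\le r_0$ implies $|\xi|\lesssim1$. In particular, $u_t^*$ and all multipliers are uniformly bounded.

(ii) If $|\xi|\lesssim1$, then $\operatorname{err}\lesssim\sqrt r$ and $|(K_ty-e_t)_+|\le r/\eta$.

(iii) If also $U$ is polyhedral and $K$ is constant, then $\operatorname{err}\le c\,r$, where $c$ also depends on $U$ and $K$. For each fixed $t$, moreover, $\operatorname{dist}(\xi,F_t^{-1}(0))\le c_t\,r$.

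*Proof.* Write $F_t(\xi)=(\dot x,\dot u,\dot\lambda)$, $\hat u=u+\dot u\in U$, $\hat\lambda=\lambda+\dot\lambda\ge0$ and $m=|\dot x|+|\dot u|$. Since $x-\chi_t(u)=\varepsilon A^{-1}\dot x$,
$$|x-\chi_t(\hat u)|+|y-G\hat u-Hw_t|\lesssim m .\tag{7}$$
In terms of normal cones, the two projections in (2) say
$$-\dot u/\eta-\nabla\phi_t(u)-G^\top\nabla\psi_t(y)-G^\top K_t^\top\lambda\in N_U(\hat u),\qquad K_ty-e_t-\dot\lambda/\eta\in N_+(\hat\lambda).\tag{8}$$
The second inclusion gives $K_ty-e_t\le\dot\lambda/\eta$, which is the violation bound in (ii).

By (7) and (8), there are vectors $\pi,\beta$ with $|\pi|+|\beta|\lesssim r$ such that
$$\pi-\nabla f_t(\hat u)-G^\top K_t^\top\hat\lambda\in N_U(\hat u),\qquad g_t(\hat u)\le\beta,\qquad\langle\hat\lambda,g_t(\hat u)-\beta\rangle=0 .\tag{9}$$
Testing against $z\in U$ and using strong convexity,
$$\mu|\hat u-z|^2+\langle\nabla f_t(z)-\pi,\hat u-z\rangle+\langle\hat\lambda,\beta-g_t(z)\rangle\le0 .\tag{10}$$

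(i) Choose $r_0$ so that $|\beta|\le\sigma/2$, and take $z=\bar u_t$. Then
$$\mu|\hat u-\bar u_t|^2+\tfrac\sigma2|\hat\lambda|\lesssim|\hat u-\bar u_t|.$$
This bounds $\hat u$, then $\hat\lambda$, and then $\xi$.

(ii) The optimality conditions at $u_t^*$ give
$$\langle\nabla f_t(u_t^*),\hat u-u_t^*\rangle\ge-\langle\lambda_t^*,g_t(\hat u)\rangle\ge-\langle\lambda_t^*,\beta\rangle.$$
So (10) with $z=u_t^*$ yields
$$\mu|\hat u-u_t^*|^2\le\langle\pi,\hat u-u_t^*\rangle+\langle\lambda_t^*-\hat\lambda,\beta\rangle\lesssim r .$$
Now use (7) and $r\lesssim1$.

(iii) Let $\Pi_\beta$ project onto $\{z\in U:g_t(z)\le\beta\}$, and let $s=1/(\ell_u+\ell_y\|G\|^2)$. By (9),
$$\hat u=\Pi_\beta\big(\hat u-s\nabla f_t(\hat u)+s\pi\big),\qquad u_t^*=\Pi_0\big(u_t^*-s\nabla f_t(u_t^*)\big).$$
The map $I-s\nabla f_t$ is $(1-s\mu)$-Lipschitz. Yen's theorem therefore gives $s\mu|\hat u-u_t^*|\le s|\pi|+c|\beta|$, which proves the first claim.

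Now fix $t$ and describe $U$ by finitely many inequalities. For small $r$, each constraint inactive at $u_t^*$ is also inactive in (9). The optimal multipliers, including those for $U$, are the solutions of a linear system: stationarity at $u_t^*$, nonnegativity, and vanishing on inactive constraints. The multipliers in (9) satisfy this system up to $O(r)$, so Hoffman's bound proves the second claim. When $r$ is not small, that claim follows from $|\xi|\lesssim1$. ∎

Assumption (B) also gives
$$|F_t(\xi)-F_s(\xi)|\lesssim\delta(1+|\xi|)\,|t-s|.\tag{11}$$
Applying Lemma 6(ii) at time $t$ to a zero of $F_s$, we obtain
$$|u_t^*-u_s^*|\lesssim\sqrt{\delta|t-s|}.\tag{12}$$

## 5. Proof of Theorem 2

The proof never differentiates an optimal multiplier. Its Lyapunov function combines the dual gap with the squared velocity. For $\nu=0$, (5) implies
$$\langle\nabla V_t(\zeta),\dot\zeta\rangle\le-c\,\big(|p|^2+|a|^2+|\dot\zeta|^2\big).\tag{13}$$

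**Step 1: invariance and boundedness.** The formula
$$u(t)=e^{-t}u(0)+\int_0^te^{s-t}\hat u(s)\,ds$$
shows that $u(t)\in U$. In the same way, $\lambda(t)\ge0$.

By Lemma 6(i), choose $R_1\ge R$ such that $|F_s(\xi)|\le r_0$ implies $|\xi|\le R_1-1$. Suppose $|\xi(s)|\le R_1$. Let $\tilde\xi$ solve the frozen equation $\dot{\tilde\xi}=F_s(\tilde\xi)$ with $\tilde\xi(s)=\xi(s)$.

Apply (13) to $\tilde\xi$ and a zero of $F_s$. This gives $|\tilde\xi|\lesssim1$ and $\int_s^\infty|F_s(\tilde\xi)|^2\lesssim1$. Hence, for a constant $T_0$, some $s'\in[s+1,s+T_0]$ has $|F_s(\tilde\xi(s'))|\le r_0$.

By (11) and Gronwall's inequality, $|\xi-\tilde\xi|\lesssim\delta$ on $[s,s+T_0]$. Choose $\delta_0$ so that this difference is at most $1$. Then $|\xi(s')|\le R_1$. Iterating from $s=0$ gives $|\xi(t)|\lesssim1$ for all $t$.

**Step 2: the velocity.** The function $\dot\xi(t)=F_t(\xi(t))$ is now bounded and Lipschitz. Put $Q(t)=V_t(\dot\xi(t))$ and, as before, $m=|\dot x|+|\dot u|$.

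Apply (13) at time $t$ to the states $\xi(t+s)$ and $\xi(t)$. By (11),
$$\dot\zeta=\dot\xi(t+s)-\dot\xi(t)+O(\delta s).$$
Divide by $s^2$ and let $s\downarrow0$. The explicit time dependence of $V_t$ contributes $O(\delta|\dot\xi|^2)$ to $\dot Q$. So, almost everywhere,
$$\dot Q\le-c\,m^2+O(\delta|\dot\xi|).\tag{14}$$

**Step 3: the dual gap.** Normalize $\phi_t(0)=\psi_t(0)=0$. Let
$$L_t(z,\lambda)=f_t(z)+\langle\lambda,g_t(z)\rangle,\qquad q_t(\lambda)=\min_{z\in U}L_t(z,\lambda),$$
with minimizer $z_t(\lambda)$. The function $q_t$ is concave and $C^1$, with $\nabla q_t(\lambda)=g_t(z_t(\lambda))$. Define
$$J(t)=\max_{\lambda'\ge0}q_t(\lambda')-q_t(\lambda(t))\ge0 .$$

On bounded sets, $L_t$ is $O(\delta)$-Lipschitz in $t$. The minimizers $z_t(\lambda)$ are bounded for bounded $\lambda$, and the maximizers $\lambda_t^*$ are bounded. Hence $q_t(\lambda)$, for bounded $\lambda$, and $\max_{\lambda'\ge0}q_t(\lambda')$ are $O(\delta)$-Lipschitz in $t$. Thus $J$ is Lipschitz and
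$$\dot J\le-\langle\nabla q_t(\lambda),\dot\lambda\rangle+O(\delta).$$

By (7) and the first inclusion in (8), $\hat u$ minimizes over $U$ the sum of $L_t(\cdot,\lambda)$ and a linear term of norm $O(m)$. Strong convexity gives $|\hat u-z_t(\lambda)|\lesssim m$, and so
$$|K_ty-e_t-\nabla q_t(\lambda)|\lesssim m.$$
The second inclusion in (8) now gives, for every $\lambda'\ge0$,
$$\langle\nabla q_t(\lambda)-\dot\lambda/\eta,\ \lambda'-\hat\lambda\rangle\le O(m)\,|\lambda'-\hat\lambda| .$$

Taking $\lambda'=\lambda$ and using Young's inequality,
$$\dot J\le-|\dot\lambda|^2/(2\eta)+O(m^2+\delta).\tag{15}$$
Taking $\lambda'=\lambda_t^*$ and using concavity and boundedness,
$$J\le\langle\nabla q_t(\lambda),\dot\lambda\rangle+\langle\nabla q_t(\lambda),\lambda_t^*-\hat\lambda\rangle\lesssim|\dot\xi| .\tag{16}$$

**Step 4: the rate.** Let $\mathcal E=J+c_1Q$, with $c_1$ a large constant. By (14)–(16),
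$$\dot{\mathcal E}\le-c|\dot\xi|^2+O(\delta),\qquad0\le\mathcal E\lesssim|\dot\xi| .\tag{17}$$
Hence $\dot{\mathcal E}\le-c_2\mathcal E^2+c_3\delta$. Comparison with a supersolution gives
$$\mathcal E(t)\le\frac1{c_2t}+\sqrt{c_3\delta/c_2}.$$

For $t\ge2$ put $T=\min\{t/2,\delta^{-1/2}\}$. Integrating (17),
$$\int_{t-T}^t|\dot\xi|^2\lesssim\mathcal E(t-T)+\delta T\lesssim1/T .$$
So $|\dot\xi(s)|\lesssim1/T$ for some $s\in[t-T,t]$. By (14), $\sqrt Q$ increases at rate at most $O(\delta)$. Therefore $|\dot\xi(t)|\lesssim1/T+\delta T$. Together with Step 1 for $t\le2$, this gives
$$|F_t(\xi(t))|\lesssim(1+t)^{-1}+\sqrt\delta .$$
Lemma 6(ii),(iii) now prove (a) and (b).

For (c), $F$ and $V$ do not depend on $t$. Let $Y(t)$ be the minimum of $V(\xi(t)-\xi^*)$ over the zeros $\xi^*$ of $F$. By (13) and Lemma 6(iii), its upper right derivative is at most $-c|F(\xi)|^2\le-c'Y$. Since $\operatorname{err}^2\lesssim Y$, (c) follows. ∎

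## 6. Proof of Theorem 3

Both examples use $\varepsilon\dot x=-x+u$, $y=x+w$ and $\psi=0$. They satisfy (B) with $\sigma=\frac12$ and $R=2$. A *ramp to $b$* is the signal $b_t=\min\{b,\delta(t-t_0)_+\}$. Its starting time $t_0$ is arbitrary, so no decaying transient term can absorb the errors found below.

**Example I.** For $0<\theta\le1$, take
$$U=\{u\in\mathbb R^2:u_2\ge u_1^2/2\},\qquad\phi=\tfrac12(u_1-\theta)^2+\tfrac12(u_2+1)^2.$$
Take $w_t=(0,-b_t)$ with $0\le b_t\le\theta^2/2$, and the constraint $y_2\ge0$.

If $z_1\ge0>z_2$, then $\hat z=\Pi_U(z)$ lies on the parabola and satisfies $\hat z_1(1+\hat z_1^2/2-z_2)=z_1$. Hence
$$0\le\hat z_1\le z_1/(1-z_2).\tag{18}$$
When $b_t=0$, the optimizer is $\Pi_U(\theta,-1)$. When $b_t=\theta^2/2$, it is $(\theta,\theta^2/2)$. Thus
$$u_1^*\le\theta/2\ \text{ if }b_t=0,\qquad u_1^*=\theta\ \text{ if }b_t=\theta^2/2 .\tag{19}$$

Start from $x=u=\Pi_U(\theta,-1)$ and $\lambda=0$. This is an equilibrium for $b_t=0$ and every $\nu$. Since $x_2\ge0$ and $\lambda\ge0$ at all times, $\dot\lambda\le\eta b_t$ for every $\nu\ge0$.

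Suppose $\theta^2\le\eta/6$. We claim that $u$ stays in the box $[0,\frac34\theta]\times[0,\theta^2]$ as long as $\lambda\le\frac12$. Indeed, for $u$ in the box, the point $z=(1-\eta)u+\eta(\theta,\lambda-1)$ satisfies
$$0\le z_1\le\tfrac34\theta(1+\eta/3),\qquad z_2\le-\eta/3.$$
By (18), $\Pi_U(z)$ lies in the box. Since $\dot u=\Pi_U(z)-u$, the claim follows. Consequently $\operatorname{err}(t)\ge\theta/4$ whenever $b_t=\theta^2/2$ and $\eta\int_0^tb_s\,ds\le\frac12$.

- For small $\delta$, take $\theta=(\delta/\eta)^{1/4}$ and a ramp to $\theta^2/2$. At the end of the ramp, $\eta\int b=\frac18$. So $\operatorname{err}\ge\frac14(\delta/\eta)^{1/4}$ at that time.
- For $\delta=0$ and a given large $t$, take $\theta=(\eta t)^{-1/2}$ and $b\equiv\theta^2/2$. Then $\operatorname{err}(t)\ge\frac14(\eta t)^{-1/2}$.

**Example II (polyhedral).** Take $U=[0,\infty)$, $\phi=\frac12(u+1)^2$, $w_t=-b_t$ with $0\le b_t\le\frac12$, and the constraint $y\ge0$. Then $u_t^*=b_t$.

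Start from $\xi=0$. As long as $\lambda\le1$, we have $x=u=0$ and $\dot\lambda\le\eta b_t$. During that time both the error and the constraint violation are at least $b_t$.

A ramp to $(\delta/\eta)^{1/2}$ ends with $\lambda\le\frac12$, which gives the lower bound $(\delta/\eta)^{1/2}$. The constant signal $b\equiv1/(\eta t)$ gives the lower bound $1/(\eta t)$ at time $t$. ∎

## 7. Proof of Theorem 4

**Linear plants satisfy (FM).** For any vector $z$, variation of constants gives
$$x(t)-\chi_t(z)=e^{At/\varepsilon}\big(x(0)-\chi_t(z)\big)+\frac1\varepsilon\int_0^te^{A(t-s)/\varepsilon}\big[B(u(s)-z)+E(w_s-w_t)\big]ds .\tag{20}$$
Choose $\alpha$ with $\|e^{At/\varepsilon}\|\lesssim e^{-2\alpha t}$, and take $z=u(t)$. In the first term use $|u(t)|\le|u(0)|+|u(t)-u(0)|$. This gives (FM).

The bound $\Lambda$ and estimate (12) concern only the optimization problem. They therefore hold for any plant obeying (FM): apply Lemma 6 with $\eta=1$ to the realization $\dot x=-x+u$, $y=Gx+Hw$.

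### Part (a)

**Step 1: the map $\Sigma_t$.** Let $\Phi(u,d)$ be the objective defining $\Sigma_t(d)$. On $U_\Lambda$,
$$\Phi(u,Hw_t)\ge L_t(u,\lambda_t^*)\ge f_t(u_t^*),$$
with equality at $u_t^*$. Hence $\Sigma_t(Hw_t)=u_t^*$.

For $z=\Sigma_t(d)$ and $z'=\Sigma_t(d')$, strong convexity gives
$$\mu|z-z'|^2\le\Phi(z',d)-\Phi(z',d')-\Phi(z,d)+\Phi(z,d')\le\big(\ell_y\|G\||z-z'|+2\Lambda\bar K\big)|d-d'| .$$
Since $|z-z'|\le2\Lambda$, we conclude that $|\Sigma_t(d)-u_t^*|^2\le\Theta|d-Hw_t|$.

**Step 2: accuracy of the candidates.** Choose $k_*\ge1$ with $M_0e^{-\alpha k_*\tau/2}\le1$. Let $k\ge k_*$ and $n=n(k)\le k$. The input is constant on $((k-n)\tau,k\tau]$, so (FM) gives
$$|y(k\tau)-Gu_{k-1}-Hw_{k\tau}|\le(1+2M\Lambda)e^{-\alpha n\tau/2}+M\delta .$$
By Step 1, (4) and (12), there is a constant $c\ge1$ such that
$$|v_k-u_{k\tau}^*|\le64^{-n(k)}+c\sqrt\delta\quad(k\ge k_*),\qquad|u_{(k+j)\tau}^*-u_{k\tau}^*|\le c\sqrt{\delta j}.\tag{21}$$

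**Step 3: the waiting times double.** Put $\Delta=\sqrt{\delta\log(2/\delta)}$. Let $N$ be the least $n\ge1$ with $2^{-n}\le6c\sqrt{\delta n}$, and let $N=\infty$ if $\delta=0$. For $\delta>0$ we have $N\lesssim\log(2/\delta)$, and hence $2^{-N}+\sqrt{\delta N}\lesssim\Delta$.

Let $k_0$ be the last update before $k_*$. Let $k_1<k_2<\dots$ be the later updates, of which there may be finitely many, and put $n_i=k_i-k_{i-1}$. We claim that
$$n_{i+1}\ge\min\{2n_i,N\}\qquad(i\ge1).\tag{22}$$
Suppose $n:=n_{i+1}<2n_i$, so that $64^{-n_i}\le8^{-n}$. The update at $k_{i+1}$ and (21) give
$$2^{-n}\le|v_{k_{i+1}}-v_{k_i}|\le2\cdot8^{-n}+3c\sqrt{\delta n}\le\tfrac12\,2^{-n}+3c\sqrt{\delta n}.$$
Therefore $n\ge N$, which proves (22).

**Step 4: the error.** Fix $k\ge k_*$. Let $k_i$ be the last update with $k_i\le k$, and put $j=k-k_i$ and $\epsilon_k=|u_k-u_{k\tau}^*|$. From (21) we get two bounds.

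- If $j\ge1$, there was no update at $k$, so $\epsilon_k\le2\cdot2^{-j}+c\sqrt\delta$.
- If $i\ge1$, then $u_k=v_{k_i}$, so $\epsilon_k\le2^{-n_i}+c\sqrt\delta+c\sqrt{\delta j}$.

We deduce that
$$\epsilon_k\le2\cdot2^{-(k-k_*)/3}+O(\Delta).\tag{23}$$
If $i=0$ or $j\ge N$, the first bound suffices. Otherwise the two bounds give
$$\epsilon_k\le2\cdot2^{-\max(j,n_i)}+O(\Delta).$$
If $n_i\ge N$, this is $O(\Delta)$. If $n_i<N$, then (22) gives $n_{i-1}\le n_i/2$, $n_{i-2}\le n_i/4$, and so on. Hence $k-k_0\le2n_i+j\le3\max(j,n_i)$, and (23) follows.

For $k<k_*$ we have $\epsilon_k\le2\Lambda$. Between samples, (12) adds $O(\sqrt\delta)$. This proves the bound on $|u(t)-u_t^*|$.

For the state of (1), insert this bound and (12) into (20) with $z=u_t^*$. The exponential rate is preserved because (4) implies $\log2/(3\tau)<\alpha$.

### Part (b)

Use the optimization problem of Example I, with $G=H=I$ and
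$$\theta^2=\frac{\delta\log(1/\delta)}{4\alpha},\qquad T=\frac{\theta^2}{2\delta}.$$
Let $w$ correspond to the ramp to $\theta^2/2$, which ends at $t_0+T$. Run the controller on the static plant $y=u+w$, which obeys (FM). If the error reaches $\theta/8$ at some $t\ge t_0$, we are done.

Otherwise (19) gives $u_1(t_0)<\frac58\theta$, and $u_1(t)>\frac78\theta$ for $t\ge t_0+T$. Let $w'$ agree with $w$ until $t_0+T$ and then return linearly to $0$ at $t_0+2T$. For small $\delta$ and $t\in[t_0+T,t_0+2T]$,
$$|y(t)-u(t)-w_t'|=|w_t-w_t'|\le\frac{\theta^2}2\le M\delta^{1/4}\frac\theta4\le Me^{-\alpha(t-t_0)}|u(t_0)-u(t)|,$$
since $e^{-2\alpha T}=\delta^{1/4}$.

Thus, up to time $t_0+2T$, the same signals $(u,y)$ obey (FM) with disturbance $w'$. They are produced by a causal plant that obeys (FM) for every input: its output is $u+w'$ plus the signal $w-w'$, clipped in norm to the right side of (FM).

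The controller cannot distinguish the two cases. In the second, (19) shows that its error at $t_0+2T$ exceeds $\frac78\theta-\frac12\theta>\theta/8$. Since $\theta/8$ is the claimed bound, (b) follows.

### Part (c)

Use Example I with $\varepsilon=1$, $\theta^2=2\delta$, and a ramp to $\theta^2/2$, which lasts one time unit. Here $\chi_t(u_t^*)=u_t^*$, so $|\dot x|=|u-x|\le\operatorname{err}$. By (19),
$$\frac\theta2\le\operatorname{err}(t_0)+\int_{t_0}^{t_0+1}|\dot x|\,dt+\operatorname{err}(t_0+1)\le3\sup_{t\ge t_0}\operatorname{err}(t).\qquad∎$$

## 8. Scope

Condition (3) is still a low-gain condition; what is removed is its dependence on $\nu$. Under nonzero drift, Theorem 2 is semiglobal, whereas Theorem 4(a) is global. The triggered controller solves one strongly convex program per period, so it needs more computation than (2). The logarithm in Theorem 4 is proved necessary for the class (FM). For the subclass (1), Theorem 4(c) shows optimality up to the factor $\sqrt{\log(1/\delta)}$.
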